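\documentclass[reqno,twoside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\rs}{rs}
\DeclareMathOperator{\tame}{tame}
\DeclareMathOperator{\Strat}{Strat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Yb}{\overline{Y}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\phi}{\varphi}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
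\setenumerate{label={\upshape(\alph*)}}

\title[Stratified bundles and limits of tame coverings]{Regular singular
stratified bundles and limits of tame coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a regular singular stratified bundle on a smooth variety in
positive characteristic is a limit of tame coverings, provided that its
$p$-adic exponents are not lacunary, and that this fails for lacunary exponents
on a punctured projective line. The construction also shows that the existence
of tame representations of rank two with prescribed relations among their local
monodromies is undecidable.
\end{abstract}
\maketitle

\section{Introduction}

On a smooth complex variety, regular singular connections correspond to
representations of the topological fundamental group \cite{Deligne}. This group
is finitely generated, so each of its representations can be approximated by
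representations over finite fields \cite{Malcev,Grothendieck}. For this reason
finite coverings control regular singular connections.

We study this approximation property over an algebraically closed field $k$ of
characteristic $p>0$. A \emph{variety} is a smooth, connected, separated
$k$-scheme of finite type. The role of connections is played by stratified
bundles \cite{Gieseker}, for which regular singularity was defined on arbitrary
varieties by Kindler \cite{KindlerTame}. He proved that the regular singular
bundles with finite monodromy correspond to the continuous representations of
$\pi_1^{\tame}$, and that regular singularity is stable under pullback
\cite{KindlerPullback}. It is natural to expect that tame coverings control all
regular singular bundles, see \cite{KindlerEvidence}. It turns out that whether
approximation is possible depends on the $p$-adic digits of the exponents.

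Exponents are elements of $\Z_p/\Z$. Those of tame coverings lie in the torsion
subgroup $T:=\Z_{(p)}/\Z$. For a group $T\subset\Lambda\subset\Z_p/\Z$, let
$\Strat^\Lambda(X)$ be the category of regular singular stratified bundles on $X$
whose pullbacks to curves have all their exponents in $\Lambda$. It is Tannakian,
and we write $\pi^\Lambda(X,x)$ for its group scheme at $x\in X(k)$.

In Definition \ref{def:lacunary} we introduce \emph{non-lacunary} groups
$\Lambda$. For instance, $T+\Z\alpha_1+\ldots+\Z\alpha_s$ is non-lacunary if
every initial block in the sequence of digits of the vector
$(\alpha_1,\ldots,\alpha_s)$ occurs again. This holds for almost all vectors,
with respect to Haar measure or any other shift invariant probability measure.
A non-lacunary group never contains $\sum_j p^{j^2}$. We write $\F$ for the
algebraic closure of $\F_p$ in $k$.

\begin{Theorem}\label{thm:approx}
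Let $\Lambda$ be non-lacunary. There exist an ultrapower $K=\F^I/\cV$, an
embedding $k\hookrightarrow K$, and for every pointed variety $(X,x)$ a
homomorphism
\[\rho_X:\pi_1^{\tame}(X,x)\longrightarrow\pi^\Lambda(X,x)(K)\]
with the following properties.
\begin{enumerate}
\item The image of $\rho_X$ is schematically dense in $\pi^\Lambda(X,x)_K$. So is
the image of any finitely generated dense subgroup.
\item The $\rho_X$ are compatible with all morphisms of pointed varieties.
\item For $E\in\Strat^\Lambda(X)$ of rank $r$, the representation on
$E|_x\otimes K$ is an ultraproduct of continuous representations
$\rho_i:\pi_1^{\tame}(X,x)\to\GL_r(\F)$. There is an injective homomorphism
$(\varepsilon_i):\Lambda\to T^I/\cV$, equal to the identity on $T$, such that if
$X$ is a curve, then for $\cV$-almost all $i$ the exponents of $\rho_i$ are
obtained by applying $\varepsilon_i$ to those of $E$.
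\end{enumerate}
\end{Theorem}

No good compactification of $X$ is needed. If there is one which lifts to
characteristic $0$ together with its boundary, then the topological fundamental
group of a complex lift of $X$ has dense image in $\pi_1^{\tame}(X,x)$
\cite[XIII]{SGA1}. In this case the theorem provides a tensor functor from
$\Strat^\Lambda(X)$ to $K$-local systems on a complex manifold, which preserves
monodromy groups. In general we obtain:

\begin{Corollary}\label{cor:control}
Let $\Lambda$ be non-lacunary.
\begin{enumerate}
\item A morphism of pointed varieties is surjective (resp.~trivial) on
$\pi_1^{\tame}$ if and only if it is faithfully flat (resp.~trivial) on
$\pi^\Lambda$.
\item $\pi_1^{\tame}(X,x)$ and $\pi^\Lambda(X,x)$ satisfy the same group laws. In
particular, if one of them is trivial, abelian, nilpotent or solvable, then so
is the other.
\item All irreducible objects of $\Strat^\Lambda(X)$ have rank $1$ if and only if
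the closed commutator subgroup of $\pi_1^{\tame}(X,x)$ is a pro-$p$-group.
\end{enumerate}
\end{Corollary}

For projective $X$ there are no exponents. Statement (c) and the trivial and
abelian cases of (b) then go back to conjectures of Gieseker, and were proved by
Esnault--Mehta \cite{EM} and Esnault--Sun \cite{ESun}. Relative versions for
projective varieties can be found in \cite{ESrinivas,Sun,SunZhang,LangerRel}.
For open varieties, bundles with abelian monodromy were treated in
\cite{KindlerEvidence}. Our proof rests on the idea of \cite{EM} to apply
Hrushovski's theorem to Frobenius pullback on a moduli space, and we use frames
as in \cite{Sun}. When the exponents are irrational, the single map of
\emph{loc.~cit.} gets replaced by an aperiodic sequence of maps, one for each
digit.

The hypothesis on $\Lambda$ cannot be dropped from Theorem \ref{thm:approx}. By
an \emph{exponent datum} on a finite set $S\subset\P^1(\F)$ we mean a pair of
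elements of $\Z_p/\Z$ for each $s\in S$. An \emph{affine family} of exponent data
is given by pairs of functions
$(\alpha_1,\ldots,\alpha_m)\mapsto a_0+\sum a_\nu\alpha_\nu$ with $a_0\in T$ and
$a_1,\ldots,a_m\in\Z$.

\begin{Theorem}\label{thm:failure}
Assume $k\neq\F$. There are affine families $\mathbf e(\alpha)$ and
$\mathbf h(\alpha)$ in one variable, on sets of seven and three points, such
that:
\begin{enumerate}
\item for some $\alpha\neq0$, both $\mathbf e(\alpha)$ and $\mathbf h(\alpha)$
are the exponents of regular singular stratified bundles of rank $2$;
\item there is no $0\neq\alpha\in T$ for which both are the exponents of tame
representations.
\end{enumerate}
In particular, Theorem \ref{thm:approx} is false for $\Lambda=\Z_p/\Z$.
\end{Theorem}

This does not decide whether Corollary \ref{cor:control} extends to lacunary
exponents, and we do not address that question here.

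Behind Theorem \ref{thm:failure} is the observation that the digits of the
exponents of a bundle of rank $2$ can serve as the program of a register
machine. This has a consequence for tame coverings themselves. Over
$\mathbb C$, the existence of irreducible representations with given local
monodromy is governed by a combinatorial criterion \cite{CBH,Shu}. In
characteristic $p$, criteria are known in special situations, see
e.g.~\cite{Osserman}. For several representations with related local
monodromies there is no effective criterion at all.

\begin{Theorem}\label{thm:undecidable}
For every $p$ the following problem is undecidable. Given a finite set
$S\subset\P^1(\F)$ and finitely many affine families
$\mathbf e_0,\ldots,\mathbf e_l$ on $S$ in $m$ variables, is there $\alpha\in T^m$
with $\alpha_1\neq0$ such that each $\mathbf e_j(\alpha)$ is the exponent datum of
a continuous representation
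$\pi_1^{\tame}(\P^1_{\F}\setminus S)\to\GL_2(\F)$?
\end{Theorem}

Section \ref{sec:chains} describes regular singular bundles by chains of graded
bundles. Section \ref{sec:periodic} produces periodic orbits, which are used in
Section \ref{sec:approx} to prove Theorem \ref{thm:approx}. Sections
\ref{sec:line} and \ref{sec:programs} contain the proofs of Theorems
\ref{thm:failure} and \ref{thm:undecidable}; they can be read directly after
Lemma \ref{lem:chains}.

\section{Regular singular stratified bundles as chains}\label{sec:chains}

Let $F$ be the absolute Frobenius. By Katz's theorem \cite[Thm.~1.3]{Gieseker}, a
stratified bundle $E$ is a sequence of vector bundles $E_n$, $n\geq0$, with
isomorphisms $F^*E_{n+1}\cong E_n$. We write $E(n):=(E_{n+i})_{i\geq0}$. For
$\alpha=\sum_n d_n(\alpha)p^n\in\Z_p$ with $0\leq d_n(\alpha)<p$, put
\[\alpha_{<n}:=\sum_{i<n}d_i(\alpha)p^i,\qquad
\alpha^{(n)}:=(\alpha-\alpha_{<n})/p^n.\]

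In this section $\Yb$ is a projective variety, $D=\sum D_j$ a strict normal
crossings divisor and $Y=\Yb\setminus D$. Degrees are taken with respect to a
very ample divisor $H$. A stratified bundle on $Y$ is
\emph{$(Y,\Yb)$-regular singular} if it has a torsion free coherent extension
which is stable under $\mathscr D_{\Yb/k}(\log D)$. A stratified bundle on a
variety is \emph{regular singular} if this holds for every good partial
compactification. We use the following facts.

\begin{Proposition}[{\cite[Sec.~3]{Gieseker}, \cite[Sec.~5]{KindlerTame}}]
\label{prop:formal}
Let $E$ be $(Y,\Yb)$-regular singular.
\begin{enumerate}
\item Let $y\in\Yb$ be a closed point at which $D=V(t_1\cdots t_c)$. Over
$\widehat\cO_y[(t_1\cdots t_c)^{-1}]$, $E$ is a direct sum of modules of rank $1$
with generators on which differential operators act as on
$t^\alpha=\prod t_j^{\alpha_j}$, $\alpha\in\Z_p^c$. The classes of the $\alpha_j$
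in $\Z_p/\Z$ are the exponents along $D_j$.
\item Let $A\subset\Z_p$ be a set of representatives of the exponents. There is a
unique locally free extension of $E$ which is stable under
$\mathscr D_{\Yb/k}(\log D)$ and has exponents in $A$. Its completion at $y$ is
spanned by generators as in \textup{(a)} with $\alpha\in A^c$.
\end{enumerate}
\end{Proposition}

\begin{Definition}
Let $A$ be a finite set of labels and $S$ a $k$-scheme. A \emph{graded bundle} on
$\Yb_S$ is a vector bundle $M$ with decompositions
$M|_{D_{j,S}}=\bigoplus_{a\in A}M_{j,a}$ whose projectors commute on the
intersections of the $D_{j,S}$.
\end{Definition}

By extending sections from the deepest stratum of $D$ outwards and projecting,
one finds local bases $(e_i)$ such that $e_i|_{D_j}$ lies in a summand
$M_{j,a(i,j)}$. We call such bases \emph{adapted}.

Let $q$ be a power of $p$, let $F_q$ be the absolute $q$-Frobenius, and let
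$d=(d_j(a))$ be integers with $|d_j(a)-d_j(b)|<q$. We define a graded bundle
$\Phi_d(M)$ extending $F_q^*M|_{Y_S}$ by declaring the sections
\[\prod\nolimits_j t_j^{d_j(a(i,j))}\cdot F_q^*e_i\]
to be an adapted basis with the same labels. This is independent of choices.
Indeed, in a change of adapted bases, an entry relating different labels along
$D_j$ is divisible by $t_j$, and its $q$-th power remains so after multiplication
with $t_j^{d_j(a)-d_j(b)}$. The construction commutes with base change in $S$.
It turns every family over $k[\epsilon]$ into a constant one, because
$\epsilon^q=0$.

A \emph{chain} is a sequence of graded bundles $M_n$ on $\Yb$ together with
isomorphisms $M_n\cong\Phi_{d_n}(M_{n+1})$, for some $d_0,d_1,\ldots$ as above.

\begin{Lemma}\label{lem:chains}
\begin{enumerate}
\item The restriction of a chain to $Y$ is a $(Y,\Yb)$-regular singular
stratified bundle. The extension $M_0$ is stable under logarithmic operators,
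and has exponent $\sum_n d_{n,j}(a)q^n$ on $M_{0,j,a}$.
\item Let $E$ and $A$ be as in Proposition \ref{prop:formal}. Then $E$ comes from
a canonical chain with $q=p$, labels $A$ and $d_{n,j}(\alpha)=d_n(\alpha)$.
\item Let $\Yb$ be a curve and $E$ regular singular of rank $r$. If the exponents
of $E$ at $D_j$ are represented by $\sum_nd_{n,j}(a)q^n$, $a=1,\ldots,r$, with
$d_n$ as above, then $E$ comes from a chain with these $d_n$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) For every $n$, $M_0$ has local bases consisting of monomials in the $t_j$
times sections $F_q^{n*}e_i$. Operators of order $<q^n$ act only on the monomials.

(b) The sections of a logarithmic extension of $E$ which are killed by the
logarithmic operators of order $<p^n$ without constant term form a logarithmic
extension of $E(n)$. The exponents of $E(n)$ are represented by the
$\alpha^{(n)}$, $\alpha\in A$. Let $M_n$ be the corresponding extension, graded by
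exponents. If $e$ runs through formal generators of $M_0$ of type $t^\alpha$, then
the $t^{-\alpha_{<n}}e$ are formal generators of $M_n$. Hence
$M_n=\Phi_{d_n}(M_{n+1})$.

(c) On a curve any choice of formal lattices defines an extension, so we may
define $M_n$ directly by the analogous formal generators.
\end{proof}

For the canonical chain we have
\begin{equation}\label{eq:sandwich}
(F^{n*}M_n)(-p^nD)\subset M_0\subset F^{n*}M_n.
\end{equation}

\begin{Lemma}\label{lem:bounded}
The bundles $M_n$ of the canonical chain form a bounded family.
\end{Lemma}
\begin{proof}
By \eqref{eq:sandwich}, $\mu_{\max}(M_n)$ is bounded above. A sequence of real
numbers $u_n$ is bounded as soon as $u_n-p^iu_{n+1}$ is bounded for some $i\geq1$.
This applies to the intersection numbers of $c_1(M_n)$ with any curve class, and
settles the case of curves.

Let $\dim Y\geq2$. For every $d$ with entries in $[0,p-1]$, the bundle
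$\Phi_d(M_{n+1})_{j,a}$ is a modification of bounded depth of
$F^*M_{n+1,j,a}\otimes\cO(-d_j(a)D_j)$. So the degrees of the $M_{n,j,a}$ are
bounded, and then so are those of all $\Phi_d(M_{n+1})_{j,a}$. Raising one entry
$d_j(a)$ by $1$ replaces $\Phi_d(M_{n+1})$ by the kernel of its projection to
$\Phi_d(M_{n+1})_{j,a}$. Therefore
$(\ch_2(M_n)-p^2\ch_2(M_{n+1}))\cdot H^{\dim Y-2}$ is bounded. It follows that the
three leading coefficients of the Hilbert polynomials of the $M_n$ are bounded,
and we conclude by \cite[Thm.~4.4]{Langer}.
\end{proof}

Now let $X$ be any variety. By \cite[Thm.~7.3]{deJong} there are $(Y,\Yb)$ as
above, a finite group $\Gamma$ acting faithfully on this pair, and a proper
surjective $\Gamma$-invariant morphism $\nu:Y\to X$, such that
$k(Y)^\Gamma/k(X)$ is purely inseparable, and such that $\gamma D_j=D_j$ whenever
$\gamma D_j$ meets $D_j$. We call this a \emph{model} of $X$. For a curve we take
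$Y=X$. The fibers of $Y/\Gamma\to X$ are connected, so $\Gamma$ is transitive on
the connected components of each fiber of $\nu$. Over a dense open
$X_0\subset X$, $\nu$ is a $\Gamma$-torsor followed by a finite universal
homeomorphism.

If $E$ is regular singular on $X$, then so is $\nu^*E$ by
\cite[Thm.~1.3]{KindlerPullback}, and $\Gamma$ acts on its canonical chain
$(M_n)$. Let $\Sigma_E$ be the set of pairs $(\gamma,y)\in\Gamma\times\Yb(k)$ such
that $\gamma$ fixes $y$ and acts trivially on $M_n|_y$ for all $n$. The next lemma
deals with the wild ramification of $\nu$.

\begin{Lemma}\label{lem:descent}
Let $V$ be a $\Gamma$-equivariant local system on $Y$ over a finite subfield of
$k$, such that $V\otimes\cO_Y$ is $(Y,\Yb)$-regular singular. Let $M'$ be an
extension as in Proposition \ref{prop:formal}\,\textup{(b)}. If $\gamma$ acts
trivially on $M'|_y$ for all $(\gamma,y)\in\Sigma_E$, then $V$ descends to a tame
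local system on $X$.
\end{Lemma}
\begin{proof}
Clearly $V$ descends to $X_0$. Let $Z\subset Y$ be a prime divisor lying over a
prime divisor of $X$. The inertia group of the latter acts through the action on
the stalks of $V|_Z$ of those $\gamma$ which fix $Z$ pointwise. For such $\gamma$
and $y\in Z(k)$ we have $(\gamma,y)\in\Sigma_E$, because $M_n|_Y=\nu^*E_n$. By
purity, $V$ descends to $X$.

By \cite[Thm.~4.4]{KS}, tameness can be checked on curves $C\to X_0$. After a
purely inseparable base change, a point at infinity of $C$ yields a morphism
$\Spec k[[t]]\to\Yb$ which is equivariant for a subgroup of $\Gamma$ acting
faithfully on $k[[t]]$. Let $P$ be its $p$-Sylow subgroup and $y$ the image of
the closed point. We claim the following for any equivariant $(Y,\Yb)$-regular
singular bundle $E'$ with extension $M$ as in Proposition
\ref{prop:formal}\,(b): \emph{the stratified module over $k(\!(t)\!)^P$ defined by
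$E'$ is a sum of modules of rank $1$ if and only if $P$ acts trivially on
$M|_y$.}

Indeed, for $\gamma\in P$ we have $\gamma^*t_j=u_jt_j$ with
$u_j\in1+\mathfrak m_y$, as $P$ has no nontrivial characters. Thus
$\gamma^*t^\alpha:=u^\alpha t^\alpha$ makes $\widehat\cO_yt^\alpha$ equivariant,
and the isotypic decomposition
$\widehat M_y=\bigoplus_\alpha V_\alpha\otimes_k\widehat\cO_yt^\alpha$ is
equivariant for representations $V_\alpha$ of $P$ with
$\bigoplus V_\alpha=M|_y$. The descended module is the sum of the modules attached
to the Galois representations $V_\alpha$, each twisted by a module of rank $1$.
This proves the claim.

Since $E|_C$ is regular singular, the claim applied to the $\nu^*E(n)$ gives
$P\times\{y\}\subset\Sigma_E$. Applied to $V\otimes\cO_Y$, it then shows that the
Galois group of $k(\!(t)\!)^P$ acts diagonalizably, hence tamely. The field
$k(\!(t)\!)^P$ is tame over the local field of $C$, so we are done.
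\end{proof}

\section{Recurrence and periodic orbits}\label{sec:periodic}

An ultrafilter $\cU$ on the positive integers is \emph{idempotent} if $J\in\cU$
implies $\{m\mid J-m\in\cU\}\in\cU$; see \cite{HS}. Such an ultrafilter is not
principal, and it contains the multiples of any given integer. For
$\alpha\in\Z_p$ put $e_\cU(\alpha):=\lim_\cU\alpha^{(n)}\in\Z_p$. Since
$(\alpha+\beta)^{(n)}-\alpha^{(n)}-\beta^{(n)}\in\{0,1\}$, this induces an
endomorphism of $\Z_p/\Z$. It is the identity on $T$, because for rational
$\alpha$ the sequence $\alpha^{(n)}\equiv p^{-n}\alpha$ is eventually periodic.

\begin{Definition}\label{def:lacunary}
A group $T\subset\Lambda\subset\Z_p/\Z$ is \emph{non-lacunary} if $e_\cU$ is
injective on $\Lambda$ for some idempotent ultrafilter $\cU$.
\end{Definition}

Suppose that every initial block of digits of $\alpha\in\Z_p^s$ occurs again.
Then the ultrafilters with $\lim\alpha^{(n)}=\alpha$ form a nonempty closed
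semigroup, which contains an idempotent \cite[Thm.~2.5]{HS}. Together with
Poincar\'e's recurrence theorem, this justifies the examples from the
introduction.

\begin{Lemma}\label{lem:periodic}
Let $W$ be a variety and $\psi$ a dominant rational self-map of $W$ with
$d\psi=0$. Every dense open subset of $W$ contains a periodic orbit of
$k$-points.
\end{Lemma}
\begin{proof}
We may assume that the open subset is $W$. Let $W'\subset W$ be a dense open on
which $\psi$ is a morphism to $W$. Spread out over a finitely generated ring
$R\subset k$, such that $W_R$ is smooth with geometrically irreducible fibers, and
such that $\psi$ is dominant on every fiber and has relative differential $0$.

Consider a closed fiber. By Hrushovski's theorem
(\cite{Hrushovski}, \cite[Thm.~0.1]{Varshavsky}) there is a geometric point $w$ of
$W'_R$ in this fiber such that $\psi(w)$ is a Galois conjugate of $w$. Then the
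orbit of $w$ stays in $W'_R$, and $\psi^m(w)=w$ for some $m$. On the open set where
the first $m$ iterates stay in $W'_R$, the fixed scheme of $\psi^m$ is \'etale over
$R$ by the Jacobian criterion. It is not empty, so it has a $k$-point lying over
$R\subset k$.
\end{proof}

Let $N$ be a quasi-separated algebraic space of finite type over $k$. Suppose
given finitely many open subspaces $N_a$ and $k$-morphisms $\phi_a:N_a\to N$ which
are zero on tangent spaces. An \emph{orbit} is a sequence $(z_n,a_n)_{n\geq0}$
with $z_{n+1}\in N_{a_n}(k)$ and $z_n=\phi_{a_n}(z_{n+1})$.

\begin{Proposition}\label{prop:closing}
Let $(z_n,a_n)$ be an orbit, $\cU$ an idempotent ultrafilter, $\ell\geq1$ and
$w_i:=\lim_\cU a_{n+i}$. Let $C_0,C_1\subset N$ be constructible sets with
$z_n\in C_0$ for all $n$ and $z_{n+\ell}\in C_1$ for $\cU$-almost all $n$. Then
there is a periodic orbit $(z'_n,a'_n)$ such that $z'_n\in C_0$ for all $n$,
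$z'_\ell\in C_1$, and $a'_i=w_i$ for $i<\ell$.
\end{Proposition}
\begin{proof}
Let $W_i$ be the smallest closed set containing $z_{n+i}$ for almost all $n$. It
is irreducible, and a constructible set contains its generic point $\xi_i$ if and
only if it contains almost all $z_{n+i}$. Hence $\phi_{w_i}(\xi_{i+1})=\xi_i$. In
particular $\dim W_i$ is non-decreasing, so it is constant from some
$i_0\geq\ell$ on. The set
\[J:=\{n\mid z_{n+i_0}\in W_{i_0},\ z_{n+\ell}\in C_1,\ a_{n+i}=w_i
\text{ for }i<\ell\}\]
lies in $\cU$, so $J-m\in\cU$ for some $m>i_0$. This means that
$\xi_{m+i_0}\in W_{i_0}$, that $\xi_{m+\ell}\in C_1$, and that $w_{m+i}=w_i$ for
$i<\ell$. Comparing dimensions gives $\xi_{m+i_0}=\xi_{i_0}$. Thus
$\phi_{w_{i_0}}\circ\cdots\circ\phi_{w_{m+i_0-1}}$ is a dominant rational self-map
of $W_{i_0}$. On a smooth dense open subscheme of $W_{i_0}$ all intermediate images
lie in $C_0$, and the one with index $m+\ell$ lies in $C_1$. Apply Lemma
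\ref{lem:periodic}, and renumber so that the index $m$ becomes $0$.
\end{proof}

\section{Approximation by tame coverings}\label{sec:approx}

Fix $\Lambda$ and $\cU$ as in Definition \ref{def:lacunary}. We may assume that
pointed varieties and stratified bundles on them form a set. Choose a model for
every $(X,x)$. For every $E\in\Strat^\Lambda(X)$ of rank $r$ choose a basis of
$E|_x$, representatives $A_E$ of the exponents of $\nu^*E$, and finitely many forms
defining the scheme $P_E\subset\P^{r-1}$ of lines stable under $\pi^\Lambda(X,x)$.
Restricting to curves transversal to $D$ shows that $A_E$ maps to $\Lambda$.

A \emph{relation} among $E_1,\ldots,E_s$ consists of a pointed variety $(Z,z)$,
pointed morphisms $f_j$ from $Z$ to the varieties carrying the $E_j$, and a
horizontal section of $\Theta(f_1^*E_1,\ldots,f_s^*E_s)$, where $\Theta$ is a
tensor product of its arguments and their duals. The value of the section at $z$
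is a vector $v$ with coordinates in $k$.

A \emph{finite datum} consists of finitely many bundles $E$, relations among
them, scalars $\lambda\in k$, and numbers $\alpha\in\Z_p$ with class in $\Lambda$.
We require that the scalars include the coordinates of the vectors $v$ and the
coefficients of the forms, and that the numbers include the elements of the $A_E$
and their differences.

\begin{Proposition}\label{prop:finite}
Given a finite datum, there are elements $\lambda'\in\F$ and $\alpha'\in T$, and
continuous representations $\rho_E:\pi_1^{\tame}(X,x)\to\GL_r(\F)$, such that:
\begin{enumerate}
\item $\lambda\mapsto\lambda'$ preserves polynomial relations over $\F_p$.
\item $\alpha\mapsto\alpha'$ preserves linear relations modulo $\Z$ and fixes
classes in $T$. If $\alpha\notin\Z$, then $\alpha'\neq0$.
\item For each relation, $v'$ is fixed by $\pi_1^{\tame}(Z,z)$.
\item Every line stable under $\rho_E$ is a zero of the forms obtained from those
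of $P_E$ by applying $\lambda\mapsto\lambda'$.
\item If $X$ is a curve, $\alpha\mapsto\alpha'$ takes the exponents of $E$ to those
of $\rho_E$.
\end{enumerate}
\end{Proposition}
\begin{proof}
\emph{Step 1: The space $N$.} Let $(M_n)$ be the canonical chain of $\nu^*E$. By
Lemma \ref{lem:bounded} it lies in a quasi-compact open substack $\mathcal M_E$
of the stack of vector bundles on $\Yb$. Put
$Y_m:=\nu^{-1}(\Spec\cO_{X,x}/\mathfrak m_x^m)$. This is a closed subscheme of
$\Yb$ which does not meet $D$. Let $N_E$ classify $\Gamma$-equivariant graded
bundles with labels $A_E$ and underlying bundle in $\mathcal M_E$, together with a
\emph{frame}, i.e.~an equivariant trivialization over $Y_m$. For large $m$ no
nonzero endomorphism of a bundle in $\mathcal M_E$ vanishes on $Y_m$. Then $N_E$
is a quasi-separated algebraic space of finite type. The basis of $E|_x$
determines trivializations of all $E_n$ over $\widehat\cO_{X,x}$ compatible with
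Frobenius, and hence frames of the $M_n$.

Let $B$ be the closed subscheme of affine space over $k$ defined by the
$\F_p$-relations among the scalars. It contains the points $(\lambda^{1/p^n})$,
and it is stable under raising the coordinates to the $p$-th power.

Choose generators $(n_\alpha)$ of the group of relations
$\sum n_\alpha\alpha\in\Z$. For each of them, the numbers
$c_n:=\sum n_\alpha\alpha^{(n)}$ satisfy
$c_n=pc_{n+1}+\sum n_\alpha d_n(\alpha)$, so they are bounded integers. For each
rational $\alpha$ the sequence $\alpha^{(n)}=p\alpha^{(n+1)}+d_n(\alpha)$ takes
finitely many values. Let $R$ be the finite set of joint values of all these
sequences.

Put $N:=\prod_EN_E\times B\times R$. For a vector $a$ of digits, one for each
$\alpha$, the functors $\Phi$, the $p$-th power map and the recursions just stated
define a morphism $\phi_a$ from an open subspace of $N$ to $N$. It is zero on
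tangent spaces. Our data form an orbit $(z_n,a_n)$ with
$a_n=(d_n(\alpha))_\alpha$.

\emph{Step 2: The set $C_0$.} We impose that $\gamma$ acts trivially on the fiber
at $y$ for all $(\gamma,y)\in\Sigma_E$. This is a closed condition.

Now consider a relation. The closure of a closed point of the generic fiber of
$Z\times_{\prod X_j}\prod Y_j\to Z$ is proper and surjective over $Z$. From it we
obtain a normal, integral, proper scheme $\overline Z{}'$, an effective Cartier
divisor $\Delta$ with complement $Z'$, a proper surjection $\mu:Z'\to Z$, and
morphisms $h_j:\overline Z{}'\to\Yb_j$ with $h_j(Z')\subset Y_j$ and
$\nu_jh_j=f_j\mu$. A point of $N$ gives a bundle $\Theta(M)$ on $\overline Z{}'$,
which the frames trivialize over
$Z'_m:=\mu^{-1}(\Spec\cO_{Z,z}/\mathfrak m_z^m)$.

The horizontal section gives sections $s_n$ of $\Theta(M_n)|_{Z'}$ with
$F^{n*}s_n=s_0$, and $s_n|_{Z'_m}$ is the constant $v^{1/p^n}$. By
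\eqref{eq:sandwich} there is $c$ such that all $s_n$ are sections of
$\Theta(M_n)(c\Delta)$. There is also $c'\geq c$, independent of $m$, such that
$F^*$ always maps sections of $\Theta(M)(c\Delta)$ to sections of
$\Theta(\Phi M)(c'\Delta)$. We take $m$ so large that, for all points of $N$, no
nonzero section of $\Theta(M)(c'\Delta)$ vanishes on $Z'_m$. We impose that
$\Theta(M)(c\Delta)$ has a section whose restriction to $Z'_m$ is the constant
vector given by the coordinates of $B$ belonging to $v$.

These conditions define a constructible set $C_0$ containing all $z_n$.

\emph{Step 3: The set $C_1$.} Let $\ell\geq1$, and define $w_0,\ldots,w_{\ell-1}$
as in Proposition \ref{prop:closing}. Fix $E$ and a point of $N$ with component
$M$ in $N_E$. Call a line $L\subset k^r$ \emph{admissible} if there is a saturated
subsheaf $\cL\subset M$ of rank $1$ such that
\begin{itemize}
\item at every closed point of $\nu^{-1}(x)$, $\cL$ is a subbundle with fiber $L$;
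\item the saturated subsheaf of $\Phi_{w_0}\cdots\Phi_{w_{\ell-1}}(M)$ which agrees
with $F^{\ell*}\cL$ on $Y$ has degree $\geq0$.
\end{itemize}
Let $C_1$ be the set of points such that, for all $E$, every admissible line is a
zero of the forms whose coefficients are the coordinates of $B$ belonging to
$P_E$. The sheaves $\cL$ have degree $\geq0$, so they form a bounded family
\cite[Lem.~1.7.9]{HL}, and $C_1$ is constructible. We claim that if $\ell$ is
large, then $z_{n+\ell}\in C_1$ for almost all $n$.

Let $\cL\subset M_{n+\ell}$ be saturated of rank $1$, and let $\cL_i\subset M_i$,
$i\leq n+\ell$, be the saturated subsheaves obtained by Frobenius pullback.
Express a generator of $\cL$ at the generic point of $D_j$ in an adapted basis.
Among the labels of basis vectors with unit coefficient choose $\alpha_j\in A_E$
with $(\alpha_j)_{<n+\ell}$ maximal. Put $t=n+\ell-i$. Non-unit coefficients
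acquire valuation $\geq p^t$ under $F^{t*}$, so
\begin{equation}\label{eq:degree}
\deg\cL_i=p^t\deg\cL-\sum\nolimits_j\big(\alpha_j^{(i)}\big)_{<t}\deg D_j.
\end{equation}
Equivalently, the $p$-adic integers $b_i:=\deg\cL_i+\sum_j\alpha_j^{(i)}\deg D_j$
satisfy $b_i=pb_{i+1}$.

For almost all $n$ we have $a_{n+i}=w_i$ for $i<\ell$. If $\cL$ witnesses an
admissible line $L$ for such $n$, then $\deg\cL_n\geq0$, and $\deg\cL_n$ is bounded
above by Lemma \ref{lem:bounded}. The number $\beta:=\sum\alpha_j\deg D_j$ lies in
a fixed finite set and has class in $\Lambda$. The difference $b_n-\beta^{(n)}$ is
an integer which is bounded independently of $n$ and $\ell$. On the other hand,
$p^\ell$ divides $b_n$. If $\beta\notin\Z$, then $e_\cU(\beta)\notin\Z$, so this is
impossible for large $\ell$ and almost all $n$. Hence $\beta\in\Z$. Then $b_n$ is a
bounded integer divisible by $p^\ell$, so $b_n=0$. We conclude that
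$\deg\cL_0=-\beta$.

Thus $\cL_0$ lies in a bounded family of subsheaves of $M_0$ which does not depend
on $n$. Fix $y\in\nu^{-1}(x)$. In the horizontal trivialization over
$\widehat\cO_y$, $\cL_0$ is a subbundle which is constant modulo
$\mathfrak m_y^{p^n}$. In the bounded family these conditions define a descending
chain of closed subsets, which stabilizes. So for large $n$, $\cL_0$ is constant
over $\widehat\cO_y$, and $\cL_0|_Y$ is a stratified subbundle of $\nu^*E$. It has
the same fiber at $y$ as its $\Gamma$-conjugates, so it is $\Gamma$-stable. It
therefore descends to $X_0$, and it extends to a stratified subbundle of $E$ by
\cite[Lem.~2.5]{KindlerTame}. This shows that the $p^{n+\ell}$-th Frobenius twist
of $L$ lies in $P_E$, as claimed.

\emph{Step 4: The periodic orbit.} Choose $\ell$ so large that, in addition,
$e_\cU(\alpha)\not\equiv0,-1\pmod{p^\ell}$ for all $\alpha\notin\Z$ in the datum.
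Let $(z'_n,a'_n)$ be given by Proposition \ref{prop:closing}, with period $n_0$.
Define the $\lambda'$ as the coordinates of $z'_0$ in $B$. They lie in
$\F_{p^{n_0}}$ and satisfy (a). Define $\alpha':=\sum_na'_n(\alpha)p^n$. This
expansion is purely periodic and $\alpha'\equiv e_\cU(\alpha)\pmod{p^\ell}$, so
$\alpha'\notin\Z$ if $\alpha\notin\Z$. By the recursions, the coordinates of $z'_0$
in $R$ are the sums $\sum n_\alpha\alpha'$ and the $\alpha'$ for rational $\alpha$.
So the former are integers. The latter lie in a finite set containing
$e_\cU(\alpha)$, so they equal $e_\cU(\alpha)$ if $\ell$ is large. This proves (b).

For each $E$ the orbit gives a periodic equivariant chain $(M'_n)$. The fixed
sections of the isomorphism $F^{n_0*}M'_0|_Y\cong M'_0|_Y$ form an equivariant
$\F_{p^{n_0}}$-local system $V$ with $V\otimes\cO_Y=M'_0|_Y$
\cite[Prop.~4.1.1]{Katz}. By Lemma \ref{lem:chains}\,(a), $M'_0$ has the exponents
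$\alpha'$, $\alpha\in A_E$, and by (b) these are distinct modulo $\Z$. So Lemma
\ref{lem:descent} applies, and $V$ descends to a tame local system on $X$. The frame
gives a basis of $V_y$ for every $y\in\nu^{-1}(x)$. This basis is locally constant
and $\Gamma$-invariant, so it defines a single basis of the stalk at $x$. We obtain
$\rho_E$, and (e) holds.

Given a relation, the sections $s'_n$ provided by $C_0$ satisfy $F^*s'_{n+1}=s'_n$
by our choice of $m$. Hence $s'_0$ is a section over $Z'$ of the local system
$\Theta(V)$, with value $v'$ at all points of $\mu^{-1}(z)$. Its image in the total
space of the local system over $Z$ is closed, irreducible and surjects onto $Z$.
So it is a connected component with fiber $\{v'\}$. This proves (c).

Finally, a $\rho_E$-stable line in $\F^r$ gives a periodic sequence of saturated
subsheaves $\cL'_n\subset M'_n$. Formula \eqref{eq:degree} and periodicity imply
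$\deg\cL'_n\geq0$. So the fiber of $\cL'_\ell$ is admissible, and $z'_\ell\in C_1$
gives (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $I$ be the directed set of finite data and $\cV$ an ultrafilter containing all
sets $\{i\mid i\geq i_0\}$. Apply Proposition \ref{prop:finite} to each $i\in I$ and
take ultraproducts. This gives the embedding $k\hookrightarrow K$, the homomorphism
$(\varepsilon_i)$, and an action of $\pi_1^{\tame}(X,x)$ on each $E|_x\otimes K$.
Morphisms of stratified bundles are relations, and so are the identifications of
an object with a tensor product or with a pullback. Hence the action is by tensor
automorphisms of the fiber functor, and it is compatible with pullback. This
defines $\rho_X$ and proves (b) and (c).

The group $\pi_1^{\tame}(X,x)$ is topologically finitely generated, because the
image of $\pi_1^{\tame}(Y)$ is open and the latter group is so by \cite{EK} and
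\cite[XIII]{SGA1}. Let $\Pi$ be a finitely generated dense subgroup. A $\Pi$-stable
line in $E|_x\otimes K$ is an ultraproduct of lines $L_i\subset\F^r$. For almost all
$i$, $L_i$ is stable under the generators of $\Pi$, and hence under
$\pi_1^{\tame}(X,x)$. So the line lies in $P_E(K)$.

Let $G$ be a quotient of finite type of $\pi^\Lambda(X,x)$. By Chevalley's theorem,
the closure of the image of $\Pi$ in $G_K$ is the stabilizer of a line in an
exterior power of a finite dimensional subrepresentation of $\cO(G_K)$, which we
may choose to be defined over $k$. We have just seen that $G_K$ stabilizes this
line. This proves (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:control}]
By \cite[Cor.~1.2]{KindlerTame}, $\pi_1^{\tame}$ is functorially a quotient of
$\pi^\Lambda$. This gives one direction of each statement. For (c) note that all
irreducible $k$-representations of a finite group are characters precisely when
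its commutator subgroup is a $p$-group. The other directions of (a) and (b) follow
from density and functoriality. If the commutator subgroup is pro-$p$, then each
$\rho_i$ has a stable line. So $P_E$ has a $K$-point, and hence a $k$-point, for
every $E\neq0$.
\end{proof}

\section{Bundles of rank two on the projective line}\label{sec:line}

Let $q\geq4$ be a power of $p$ and $S\subset\F_q\subset\P^1$. We consider graded
bundles of rank $2$ on $(\P^1,S)$ with labels $\{1,2\}$. A \emph{configuration} $z$
consists of two distinct points $z_{s,1},z_{s,2}\in\P^1(k)$ for each $s\in S$. It
defines a grading on $\cO^2$, and we write $M(z)$ for this graded bundle.

\begin{Definition}
For $s\neq t$ in $S$ and $i,j\in\{1,2\}$, the \emph{step} $\sigma=[s,i;t,j]$ has
digits $d_s(3-i)=1$ and $d_t(j)=-1$, all others being $0$. It is \emph{defined} at
$z$ if the lines $u:=z_{s,i}$ and $v:=z_{t,j}$ are distinct. In this case
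$\sigma(z)$ is obtained from $z$ as follows. Replace $z_{s,3-i}$ by $v$ and
$z_{t,3-j}$ by $u$. For $r\neq s,t$, apply to $z_{r,1}$ and $z_{r,2}$ the linear map
with eigenvalue $1$ on $u$ and $(r-t)/(r-s)$ on $v$. We also allow the \emph{idle
step}, which has digits $0$ and changes nothing.
\end{Definition}

\begin{Lemma}\label{lem:step}
The vector bundle $\Phi_\sigma(M(z))$ is trivial if and only if $\sigma$ is defined
at $z$. In this case $\Phi_\sigma(M(z))\cong M(\sigma(z)^q)$, where the exponent is
applied to coordinates.
\end{Lemma}
\begin{proof}
Let $x$ be the coordinate on $\P^1$, and let $u,v$ be vectors spanning $z_{s,i}^q$
and $z_{t,j}^q$. The bundle consists of the sections of $\cO^2(t)$ whose value at $s$
is proportional to $u$ and whose residue at $t$ is proportional to $v$. If $u$ and
$v$ are proportional, it contains $\cO(t)u$. Otherwise it has the basis $u$,
$\frac{x-s}{x-t}v$. At $s$ the labels $i$ and $3-i$ are carried by the first and
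second basis vector, and at $t$ the labels $3-j$ and $j$. At $r\neq s,t$ the vector
$au+bv$ has coordinates $(a,\frac{r-t}{r-s}b)$.
\end{proof}

A sequence of steps $(\sigma_n)_{n\geq0}$ has the exponent datum
$(\sum_nd_{n,s}(i)q^n)_{s,i}$. A \emph{run} is a sequence of configurations
$(z_n)_{n\geq n_0}$ with $z_n=\sigma_n(z_{n+1})$. Note that the steps are executed in
order of \emph{decreasing} $n$, so a run has an infinite past.

\begin{Proposition}\label{prop:runs}
The exponent datum of $(\sigma_n)$ belongs to a regular singular stratified bundle
of rank $2$ on $\P^1\setminus S$ if and only if there is a run. If the steps are
periodic and there is a periodic run with coordinates in $\F$, then it belongs to
a continuous representation $\pi_1^{\tame}(\P^1\setminus S)\to\GL_2(\F)$.
\end{Proposition}
\begin{proof}
A run gives the chain $M(z_n^{1/q^n})$, $n\geq n_0$, which we continue to $n=0$ by
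applying $\Phi$. Now use Lemma \ref{lem:chains}\,(a). In the periodic case the chain
is periodic, so the bundle comes from a local system over a finite field, which is
tame by \cite[Thm.~1.1]{KindlerTame}.

Conversely, a bundle gives a chain $(M_n)$ by Lemma \ref{lem:chains}\,(c). From
$\deg M_n=q\deg M_{n+1}$ we get $\deg M_n=0$. If $M_{n+1}$ has a line subbundle of
degree $a\geq1$, then $M_n$ has one of degree $\geq qa-1>a$. So $M_n$ is trivial for
large $n$. Steps commute with $\PGL_2(k)$, so we can inductively choose
trivializations $M_n=M(w_n)$ with $w_n=\sigma_n(w_{n+1})^q$. They also commute with
$q$-th powers, so $z_n:=w_n^{q^n}$ is a run.
\end{proof}

Fix $\ell\geq2$, and put $Q:=q^\ell$ and $c:=\sum_{b\geq0}Q^b=-1/(Q-1)$. The steps
with $b\ell\leq n<(b+1)\ell$ form the $b$-th \emph{block}. For a sequence $\omega$ of
zeros and ones put $\alpha(\omega):=\sum_b\omega_bQ^b$. We need a way to force an
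exponent to be of this form. On three distinct points $s_1,s_2,s_3\in\F_q$ consider
the affine family
\[\mathbf h(\alpha):=\big((\alpha,-qc),\ (-c,0),\ ((q+1)c-\alpha,0)\big).\]
The following is a variant of the interlacing and digit criteria for
hypergeometric equations, cf.~\cite{BH} and \cite[Thm.~8.9]{MvdP}.

\begin{Lemma}\label{lem:digits}
\begin{enumerate}
\item For every $\omega$, $\mathbf h(\alpha(\omega))$ belongs to a regular singular
bundle. If $\omega$ is periodic, it belongs to a tame representation in
$\GL_2(\F)$.
\item If $\alpha\in T$ and $\mathbf h(\alpha)$ belongs to a tame representation,
then $\alpha$ is the class of $\alpha(\omega)$ for a periodic $\omega$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Take $\sigma_{b\ell+1}=[s_3,2;s_1,2]$. Take $\sigma_{b\ell}=[s_1,2;s_2,1]$ if
$\omega_b=1$ and $\sigma_{b\ell}=[s_3,2;s_2,1]$ otherwise. Let the other steps be
idle. This sequence has the required exponents. Each non-idle step keeps two of the
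points $z_{s_1,2},z_{s_2,1},z_{s_3,2}$, and moves the third by an automorphism fixing
these two. So it permutes the finite set of triples of distinct points of
$\P^1(\F_q)$. The remaining three points are overwritten in every block. Hence there
is a run, and it is periodic if $\omega$ is.

(b) Put $\gamma:=-c$ and $\eta:=q\gamma$. These are positive rational numbers with
$\gamma+2\eta<1$. Write $\alpha\equiv-a$ with $0\leq a<1$. We show that $a\leq\gamma$.

Assume $a>\gamma$. Let $E$ be the stratified bundle of the representation, and $M$
its extension spanned by formal generators with exponents $(-a,\eta)$, $(\gamma,0)$
and $(a-\gamma-\eta,0)$. On a tame covering trivializing $E$, a generator with
exponent $e$ becomes $(x-s)^e$ times a member of a horizontal basis. It follows that
$\deg M=0$, and that every line subbundle $\cL\subset M$ satisfies
$\deg\cL+o_1+o_2+o_3\leq0$. Here $o_i\in\mathbb Q$ is the order at $s_i$ of a local
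generator of $\cL$ with respect to a horizontal basis. We always have
\[o_1\geq-a,\qquad o_2\geq0,\qquad o_3\geq\min(0,a-\gamma-\eta).\]
If $M$ is not trivial, we can take $\deg\cL\geq1$, and the sum is at least
$\min(1-a,1-\gamma-\eta)>0$. If $M$ is trivial, take the constant line through the
generator with exponent $\eta$ at $s_1$. Then $o_1\geq\min(\eta,1-a)$. The sum is
positive if $a\geq\gamma+\eta$. Otherwise $1-a>\eta$, and the sum is at least
$a-\gamma>0$. In all cases we have a contradiction.

Since $Qc\equiv c$, suitable shifts $E(n)$ have the exponents
$\mathbf h(Q^{-b}\alpha)$, and they also have finite monodromy. Thus
$Q^{-b}\alpha\equiv-a_b$ for a periodic sequence $a_b\in[0,\gamma]$. The integers
$\omega_b:=Qa_{b+1}-a_b$ lie in $[-\gamma,1+\gamma]$, so they are $0$ or $1$, and
$-a_0=\alpha(\omega)$.
\end{proof}

\section{Lacunary exponents and undecidability}\label{sec:programs}

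We now take $q=q_0^2$. Let $S$ consist of one point $B\in\F_q\setminus\F_{q_0}$ and of
points $u_1,\ldots,u_5,\ldots$ of $\F_{q_0}$, where $q_0$ is as large as necessary.
We think of $s\in S$ as a register with \emph{value} $z_{s,1}$. A \emph{program} is a
finite sequence of steps. When a step is repeated, the lines $u,v$ do not change.
So repeating it $q-1$ times has no effect on the registers other than $s$ and $t$.
This yields the following programs.

\begin{itemize}
\item $\mathsf{test}(s,t):=[s,1;t,1]^{q-1}$ is defined precisely when $s$ and $t$
have different values. It changes no value.
\item $(s\leftarrow t)$, for $s,t\neq u_1$, is $\mathsf{test}(s,u_1)$ followed by
$[s,2;t,1]^{q-1}$. It is defined precisely when the values of $s$ and $t$ differ from
that of $u_1$. It gives $s$ the value of $t$ and changes no other value.
\item $\delta:=[u_1,1;u_2,1]^{q_0-1}$ changes only the value of $B$. It applies to it
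the automorphism of $\P^1$ which fixes the values of $u_1$ and $u_2$ and has multiplier
$\kappa=((B-u_2)/(B-u_1))^{q_0-1}$. We have $\kappa\neq1$ and $\kappa^{q_0+1}=1$. Define
$\delta'$ and $\kappa'$ in the same way from $u_3,u_4$.
\item $\mathsf{up}$ is $\delta$ followed by $\delta'$. It applies to the value of $B$
an element $f\in\PGL_2(k)$ which depends only on the values of $u_1,\ldots,u_4$. The
program $\mathsf{down}$, which is $\delta'^{q_0}$ followed by $\delta^{q_0}$, applies
$f^{-1}$.
\item $\mathsf{clean}$ executes $\mathsf{test}(s,u_1)$ for all $s\neq u_1$. Afterwards
the whole configuration is determined by the values.
\end{itemize}

We never assign to $u_1,\ldots,u_5$. So $f$ and the value $y$ of $u_5$ are constant
along a run.

Suppose that $u_1,\ldots,u_4$ have the values $0,\infty,1,\theta$, with $\theta$
transcendental over $\F_p$. Then $f$ is represented by
$(1+(\kappa'-1)\pi')(1+(\kappa-1)\pi)$ for two projectors $\pi,\pi'$ of rank $1$. The
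trace of $\pi'\pi$ is a cross-ratio of the four values, so this matrix has determinant
$\kappa\kappa'$ and transcendental trace. Moreover $f(0)\neq0$. Hence
\begin{equation}\label{eq:distinct}
\text{the points }0,f(0),f^2(0),\ldots\text{ are pairwise distinct.}
\end{equation}
Any finite part of \eqref{eq:distinct} also holds for suitable $\theta\in\F\setminus\{0,1\}$.
When constructing runs we always use such values, and we take $y=f(0)$.

Let $P_0,\ldots,P_m$ be programs composed of the above, with $P_0$ ending in
$\mathsf{clean}$, and let $\ell$ be their total length. Given sequences
$\omega_1,\ldots,\omega_m$ of zeros and ones, we define the $b$-th block as follows.
For $\nu=1,\ldots,m$ it executes $P_\nu$ if $\omega_{\nu,b}=1$, and the same number of
idle steps otherwise. Then it executes $P_0$. Each exponent of this sequence of steps
is a fixed integral linear combination of $c$ and the $\alpha(\omega_\nu)$. This
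defines an affine family $\mathbf e(\alpha_1,\ldots,\alpha_m)$. Thanks to
$\mathsf{clean}$, to construct a run it suffices to specify the values.

\begin{proof}[Proof of Theorem \ref{thm:failure}]
Take $S=\{u_1,\ldots,u_5,A,B\}$, $m=1$, and
\[P_1:\ A\leftarrow B,\ B\leftarrow u_5;\qquad
P_0:\ \mathsf{up},\ \mathsf{test}(A,B),\ \mathsf{clean}.\]
Consider three consecutive executions of $P_1$ in a run, with $g$ blocks from the first
to the second and $g'$ blocks from the second to the third. The second one gives $A$ the
value $f^g(y)$, which is then tested against $f(y),\ldots,f^{g'}(y)$. Hence $g'<g$. So
there is no run if $\omega$ is periodic and nonzero. Lemma \ref{lem:digits}\,(b) and
Proposition \ref{prop:runs} now prove (b).

For (a) take $\alpha=\sum_jQ^{j^2}$ and $\theta\in k\setminus\F$. After the block $b$
with $(j-1)^2<b\leq j^2$, let $A$ have the value $f^{2j+1}(y)$ and $B$ the value
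$f^{j^2-b+1}(y)$. Since $j^2-b+1\leq2j-1$, all steps are defined by \eqref{eq:distinct},
and we obtain a run. We conclude by Proposition \ref{prop:runs} and Lemma
\ref{lem:digits}\,(a).

If Theorem \ref{thm:approx}\,(c) applied to these two bundles, then for almost all $i$
the element $\varepsilon_i(\alpha)$ would be nonzero, and both
$\mathbf e(\varepsilon_i(\alpha))$ and $\mathbf h(\varepsilon_i(\alpha))$ would belong to
tame representations. This contradicts (b).
\end{proof}

Our programs can verify that two values are different, but not that they are equal. To
get around this we replace tests for zero by resets and use a conserved quantity. This
device is borrowed from the theory of lossy counter machines, cf.~\cite{Mayr}.

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
It is undecidable whether a machine with two counters $n_1,n_2$, started at $(0,0)$,
reaches its halting state $h$ \cite[Ch.~14]{Minsky}. Given such a machine, add a counter
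$n_0$ and form a directed graph whose vertices include the states. Each edge is marked
either $\mathsf{move}(i,j)$, which requires $n_i>0$ and transfers one unit from $n_i$ to
$n_j$, or $\mathsf{zero}(i)$, which requires $n_i=0$.

An increment of $n_i$ gives an edge $\mathsf{move}(0,i)$. A conditional decrement gives two
edges $\mathsf{move}(i,0)$ and $\mathsf{zero}(i)$. We add two vertices $h',h''$ and
\begin{itemize}
\item a loop $\mathsf{move}(0,1)$ at $h$ and an edge $\mathsf{zero}(0)$ from $h$ to $h'$,
\item loops $\mathsf{move}(1,0)$ and $\mathsf{move}(2,0)$ at $h'$ and an edge
$\mathsf{zero}(1)$ from $h'$ to $h''$,
\item an edge $e_1$, marked $\mathsf{zero}(2)$, from $h''$ to the initial state.
\end{itemize}
The machine halts if and only if there is a \emph{valid cycle}, by which we mean a closed
walk through $e_1$ with periodic counters $n_i\geq0$ satisfying all requirements.

Let $e_1,\ldots,e_m$ be the edges. Let $S$ consist of $u_1,\ldots,u_5$, $B$, registers
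$C_0,C_1,C_2,R$, and one register for each vertex. If $e_\nu$ leads from $v$ to $v'$, then
$P_\nu$ first executes $\mathsf{test}(R,w)$ for all vertices $w\neq v$, and then
$R\leftarrow v'$. For $\mathsf{zero}(i)$ it continues with $C_i\leftarrow u_5$. For
$\mathsf{move}(i,j)$ it continues with
\[\mathsf{test}(C_i,u_5),\quad B\leftarrow C_i,\ \mathsf{down},\ C_i\leftarrow B,\quad
B\leftarrow C_j,\ \mathsf{up},\ C_j\leftarrow B.\]
Put $P_0:=\mathsf{clean}$. Consider the families $\mathbf e(\alpha_1,\ldots,\alpha_m)$ and
$\mathbf h(\alpha_1),\ldots,\mathbf h(\alpha_m)$, where the latter are placed on three points
of $S$ and extended by zero. They can be computed from the machine. We claim that the problem
of the theorem has a solution for them if and only if there is a valid cycle.

Given a valid cycle, traverse it periodically, executing one edge in each block. Give the
vertices distinct nonzero values in $\F$, give $R$ the value of the current vertex, and give
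$C_i$ the value $f^{n_i}(y)$. The $n_i$ are bounded, so for suitable $\theta\in\F$ all steps
are defined. Proposition \ref{prop:runs} and Lemma \ref{lem:digits}\,(a) show that
$\alpha_\nu=\alpha(\omega_\nu)$ is a solution. Here $\alpha_1\neq0$, because
$\alpha(\omega_1)$ is a rational number strictly between $-1$ and $0$.

Conversely, let $\alpha$ be a solution. A tame representation is unramified at the points
where its exponents vanish. So by Lemma \ref{lem:digits}\,(b),
$\alpha_\nu=\alpha(\omega_\nu)$ with $\omega_\nu$ periodic and $\omega_1\neq0$. By Proposition
\ref{prop:runs} there is a run. The tests on $R$ force the executed edges to form a periodic
walk. This walk passes through $e_1$, so it contains an edge $\mathsf{zero}(i)$ for each $i$.
Let $n_i$ be the number of units moved to the $i$-th counter minus the number moved from it
since the last such edge. Then $n_i$ is periodic and $C_i$ has the value $f^{n_i}(y)$. The
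program $\mathsf{test}(C_i,u_5)$ ensures that $n_i\neq0$ before each decrement, so $n_i\geq0$
throughout. The sum $n_0+n_1+n_2$ is preserved by moves and drops by $n_i$ at an edge
$\mathsf{zero}(i)$. As it is periodic, we must have $n_i=0$ whenever such an edge is
traversed. Thus the walk is a valid cycle.
\end{proof}

\end{document}
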